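\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\newcommand{\B}{\mathcal B}
\newcommand{\Q}{\mathcal Q}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Multilinear state sums and the Melvin-Morton conjecture]
{Random walk on cablings, multilinear state sums and the
Melvin-Morton conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lin and Wang showed that, as the color grows, the renormalized colored Jones
polynomial of a knot tends to the zeta function of a random walk on a diagram
of the knot. This implies the Melvin-Morton conjecture. We give a short
algebraic proof of their theorem. In the state sum for the ordinary Jones
polynomial of the $d$-cabling, each strand receives its own variable. The
limit depends only on the multilinear part of the resulting function, and this
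part agrees exactly with that of the zeta function, so there are no error
terms to estimate. A rough count of states then adds convergence for small
complex values of the parameter.
\end{abstract}
\maketitle

\section{Introduction}

\noindent The Alexander polynomial of a knot can be recovered from its colored
Jones polynomials. Color the knot by the $(d+1)$-dimensional representation,
divide by the value of the unknot, put $q=e^{h/d}$ and let $d$ grow. The
result is the inverse of the Alexander polynomial at $e^{-2h}$. This was
conjectured by Melvin and Morton \cite{MM}, derived from the path integral by
Rozansky \cite{R1}, and proved by Bar-Natan and Garoufalidis \cite{BG}. Our
purpose is to obtain it from the $4\times4$ $R$-matrix of the Jones polynomial
by an exact computation.

The proof in \cite{BG} and its short versions \cite{C,V} work with weight
systems. They rest on the Kontsevich integral and on its comparison with the
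quantum invariants. Rozansky's later proof \cite{R2} is more direct. It starts
from the $R$-matrix of an arbitrary color, extends the trace to Verma modules,
degenerates the $R$-matrix to the symmetric powers of the Burau matrix, and
sums their traces as in MacMahon's master theorem. The proofs in \cite{GLo,HL}
use a quantum version of the master theorem.

The work closest to ours is that of Lin and Wang \cite{LW}. Their main theorem
identifies the limit with a weighted count of all families of cycles in the
random walk of \cite{LTW}. They write the colored Jones polynomial as a count
of families of cycles on the $d$-cabling that use no edge twice, with weights
that are slightly different from those of the walk. They then lift each family
from the knot to the cabling, and have to show that both the collisions among
the lifts and the differences in the weights become negligible. Nagasaka
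\cite{N} has recently carried out these estimates in detail and extended the
method to all semisimple Lie algebras.

We remove the estimates by giving the $d$ strands of the cabling independent
variables $h_1,\dots,h_d$. Setting $h_j=0$ erases the $j$-th strand, and this
alone implies that the limit exists and can be computed modulo
$h_1^2,\dots,h_d^2$. But a cycle picks up a factor $h_j$ whenever it enters the
$j$-th strand. So, modulo the squares, collisions have weight zero and the two
systems of weights are equal. The argument needs no weight systems, no
$R$-matrix of higher color and no master theorem. It also proves the bound on
the degree in $d$ that is part of the conjecture. One more paragraph gives
convergence for small complex $h$, which Garoufalidis and L\^e \cite{GLe}
deduced from the conjecture and Habiro's cyclotomic expansion.

The use of the cabled state sum, the redistribution of weights in
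Lemma~\ref{diag} and the sum over landing places in Lemma~\ref{cable} are
ideas from \cite{LW}; we prove what we need of them. Variables of square zero
are a known device for counting disjoint cycles (see \cite{FM}). Reading off a
limit from multilinear coefficients is familiar as the exponential
specialization of symmetric functions \cite[\S7.8]{S}. What is new, to our
knowledge, is the multivariable state sum to which these two devices apply.

\section{Random walk on a cabled knot diagram}

\subsection{String links and their cablings}
Throughout, $T$ is a diagram of a 1-string link, that is, of one oriented
strand running from the bottom to the top of a horizontal strip. It has $n$
crossings and its closure is the knot $K$. We assume that $T$ is 0-framed:
the signs of its crossings add up to zero.

After a planar isotopy, the strand points upward at its ends and at each
passage through a crossing. The crossings cut it into {\it edges}. Let
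$r(e)\in\mathbb Z$ be the number of counterclockwise turns made by the edge
$e$, each local maximum or minimum counting as $\pm\frac12$, and put
$$\rot(T)=\sum_e r(e).$$
Smoothing a crossing does not affect maxima and minima. So $\rot(T)$ is also
the sum of the rotation numbers of the Seifert circles of $T$, which is the
definition in \cite{LW}.

The $d$-cabling $T^d$ consists of $d$ parallel copies of $T$ in the plane. We
call them {\it lanes} and number them $1,\dots,d$ from left to right. The
diagram $T^d$ has writhe zero, and the numbers $r(e)$ of its edges add up to
$d\rot(T)$.

\subsection{A walk with one parameter for each lane}
Let $h_1,\dots,h_d$ be variables and $t_j=e^{-2h_j}$. A ball moves along $T^d$
following the orientation. It goes over any crossing with weight 1. When it
arrives beneath lane $j$ at a crossing of sign $\epsilon$, it either passes
under, with weight $t_j^\epsilon$, or jumps up onto lane $j$, with weight
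$1-t_j^\epsilon$. The weight $W$ of a path is the product of the weights
along it.

A {\it cycle} is a closed path, with no starting point specified. It is
{\it primitive} if it is not a repetition of a shorter cycle. A {\it family}
is a finite unordered collection of primitive cycles, repetitions being
allowed, and its weight $W$ is the product of their weights. The zeta function
of the walk is
$$\zeta_d(h_1,\dots,h_d)=\prod_{c\ \text{primitive}}\frac1{1-W(c)}
=\sum_{\text{families }f}W(f).$$
Since no lane is closed, every cycle contains a jump, and it is determined by
the cyclic sequence of its jumps. The weight of a jump onto lane $j$ is
divisible by $h_j$. Hence $\zeta_d$ is a well-defined formal power series.

For $d=1$ we write $h,t,\zeta$ in place of $h_1,t_1,\zeta_1$. This is the
jump-up model of \cite{LTW,LW}, which goes back to a remark of Jones \cite{J}.
The jump-down model on $T$ is defined by exchanging the roles of the upper and
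lower strands at each crossing.

\begin{lm}\label{cable}
We have $\zeta_d(h_1,\dots,h_d)=\zeta(h_1+\dots+h_d)$.
\end{lm}

\begin{proof}
Taking logarithms gives
\begin{equation}\label{log}
\log\zeta_d=\sum_{c\ \text{primitive}}\ \sum_{l\geq1}\frac{W(c)^l}{l}
=\sum_{m\geq1}\frac1m\sum_\gamma W(\gamma),
\end{equation}
where $\gamma$ runs over the closed paths that have $m$ jumps and start at one
of them. Indeed, a primitive cycle with $k$ jumps, repeated $l$ times, yields
$k$ such paths with $m=kl$.

Such a path on $T^d$ amounts to such a path on $T$, together with an arbitrary
choice of landing lane for each jump. Put $t=t_1\cdots t_d$. At a crossing of
$T$ of sign $\epsilon$, a ball on the lower cable meets the upper lanes in an
order that does not depend on its own lane, say $1,\dots,d$. Passing under all
of them has weight $t^\epsilon$, and the $d$ ways of jumping have total weight
$$\sum_{j=1}^d(t_1\cdots t_{j-1})^\epsilon(1-t_j^\epsilon)=1-t^\epsilon.$$
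So summing over the landing lanes turns \eqref{log} into
$\log\zeta(h_1+\dots+h_d)$.
\end{proof}

\section{The colored Jones polynomial and its limit}

\subsection{State sum on the cabling}
We first recall the standard construction of the invariant \cite{RT,KM}. Let
$V_{d+1}$ be the $(d+1)$-dimensional irreducible module of
$U_q\mathfrak{sl}(2)$, and write $\bar q=q^{-1}$ and
$[m]=(q^m-\bar q^{\,m})/(q-\bar q)$. Coloring $T$ by a module $V$ gives an
endomorphism of $V$ that is natural in $V$. On $V_{d+1}$ it is the scalar
$$J'_d(q)=\frac{J(K,V_{d+1})}{[d+1]},$$
the renormalized colored Jones polynomial. On $V_2^{\otimes d}$ it is the
operator of $T^d$ with all lanes colored by $V_2$. Let $e_0,e_1$ be the weight
basis of $V_2$. The vector $e_0^{\otimes d}$ has extreme weight, so it lies in
the summand $V_{d+1}$ of $V_2^{\otimes d}$. Thus $J'_d$ is the diagonal entry
at $e_0^{\otimes d}$ of the operator of $T^d$.

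This entry is given by the vertex model for the Jones polynomial \cite{T,RT}.
A crossing of sign $\epsilon$ acts by $R^\epsilon$, where $R$ fixes
$e_0\otimes e_0$ and $e_1\otimes e_1$, and
$$R(e_1\otimes e_0)=\bar q\,e_0\otimes e_1,\qquad
R(e_0\otimes e_1)=\bar q\,e_1\otimes e_0+(1-\bar q^{\,2})\,e_0\otimes e_1.$$
We have dropped a scalar factor from $R$, which is harmless since the writhe
is zero.

Explicitly, call an edge {\it vacant} if it carries $e_0$ and {\it occupied}
if it carries $e_1$. A {\it state} is such a labeling of the edges of $T^d$ in
which the top and bottom edges are vacant and each crossing has one of the
five types in the table below. Then $J'_d$ is the sum over all states of the
product of the following factors: the entry in column $R^\epsilon$ for each
crossing, $q^{r(e)}$ for each vacant edge $e$, and $q^{-r(e)}$ for each
occupied edge $e$.

\medskip
\centerline{\renewcommand{\arraystretch}{1.2}
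\begin{tabular}{l|l|ccc}\hline
type & occupied part & $R^\epsilon$ & $w$ & $W$\\ \hline
empty & none & $1$ & $1$ & $1$\\
over & upper strand & $q^{-\epsilon}$ & $1$ & $1$\\
under & lower strand & $q^{-\epsilon}$ & $t_j^\epsilon$ & $t_j^\epsilon$\\
full & both strands & $1$ & $1$ & $t_j^\epsilon$\\
jump & lower incoming, upper outgoing & $1-q^{-2\epsilon}$ &
$1-t_j^\epsilon$ & $1-t_j^\epsilon$\\ \hline
\end{tabular}}
\medskip

In the table, $j$ is the upper lane at the crossing. The last column shows the
weights of the random walk, for comparison. We define the weight $w(s)$ of a
state $s$ as the product of the entries in column $w$ over all crossings,
times a factor $t_i^{r(e)}$ for each occupied edge $e$, where $i$ is the lane
of $e$. Put
$$Z_d(h_1,\dots,h_d)=\sum_s w(s),\qquad Z_0=1.$$
No topological invariance of $Z_d$ will be needed.

\begin{lm}\label{diag}
We have $J'_d(e^h)=e^{dh\rot(T)}\,Z_d(h,\dots,h)$.
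\end{lm}

\begin{proof}
Here $q=e^h$ and every $t_j$ equals $q^{-2}$. Fix a state. Its edge factors in
the vertex model multiply to $q^{d\rot(T)}$ times its edge factors in $w$. Let
$a$ and $b$ be the sums of the signs of its crossings of type ``over'' and
``under''. These crossings contribute $q^{-a-b}$ in the vertex model and
$q^{-2b}$ to $w$, and the other crossings contribute equally to both.

Now smooth the crossings of type ``jump''. The occupied edges form closed
curves. The vacant edges form closed curves and arcs that end on the boundary
of the strip. The algebraic intersection number of these two systems is $a-b$,
and it vanishes because closed curves in the strip are null-homologous. So
$a=b$.
\end{proof}

\subsection{The multilinear part of the state sum}
A lane is vacant at the bottom, and only a jump onto it can make it occupied.
Therefore
\begin{equation}\label{div}
\text{if $s$ occupies an edge of lane $j$, then $h_j$ divides $w(s)$.}
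\end{equation}
This observation has two consequences.

\begin{lm}\label{key}
1. Setting $h_j=0$ in $Z_d$ gives $Z_{d-1}$ in the remaining variables.

2. We have $Z_d\equiv\zeta_d$ modulo $(h_1^2,\dots,h_d^2)$.
\end{lm}

\begin{proof}
1. By \eqref{div}, only the states that leave lane $j$ vacant survive. Erasing
this lane identifies them with the states of $T^{d-1}$. Since $t_j=1$, every
erased crossing has weight 1.

2. Follow the occupied edges of a state, going straight through the full
crossings. This identifies the states with the families that use no edge
twice. Any other family uses some edge twice, say on lane $j$. It then jumps
onto lane $j$ at least twice, so its weight is divisible by $h_j^2$.

It remains to compare the two weights of a state $s$. They differ only at full
crossings and on occupied edges. So $W(s)$ is $w(s)$ times a product of
factors $t_j^{\pm1}$, in each of which $j$ is a lane with an occupied edge.
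For such $j$, both $w(s)$ and $t_j^{\pm1}-1$ are divisible by $h_j$. Hence
$W(s)\equiv w(s)$.
\end{proof}

\subsection{Passage to the limit}
We can now prove the main theorem, whose limit formulas are those of
\cite[Theorem 3.3]{LW}. There a kink is first added at each end of $T$; here
any 0-framed diagram is allowed.

\begin{thm}\label{main}
Let $K$ be the closure of a 0-framed 1-string link $T$. The coefficient of
$h^m$ in $J'_d(e^h)$ is a polynomial in $d\geq0$ of degree at most $m$.
Moreover, let $\Q$ and $\Q_*$ be the sets of primitive cycles of the jump-up
and jump-down models on $T$, with $t=e^{-2h}$. Then, coefficientwise in $h$,
$$\begin{aligned}
\lim_{d\to\infty}J'_d(e^{h/d})
&=t^{-\rot(T)/2}\Bigl(1+\sum_{c_1,\dots,c_k\in\Q}W(c_1)\cdots W(c_k)\Bigr)\\
&=t^{\,\rot(T)/2}\Bigl(1+\sum_{c_1,\dots,c_k\in\Q_*}W(c_1)\cdots W(c_k)\Bigr),
\end{aligned}$$
where each sum runs over the nonempty families.
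\end{thm}

\begin{proof}
We write $\langle x\rangle F$ for the coefficient of a monomial $x$ in $F$.
Sort the monomials of degree $m$ in $Z_d$ according to the set of variables
they contain. By Lemma~\ref{key}(1), the coefficients of the monomials
belonging to a given set of $k$ variables add up to a number $b_{k,m}$ that
depends neither on the set nor on $d$. Thus
$$\langle h^m\rangle Z_d(h,\dots,h)=\sum_{k=0}^m b_{k,m}\binom dk .$$
This is a polynomial in $d$ of degree at most $m$, and the first assertion
follows from Lemma~\ref{diag}.

The only monomial of degree $m$ that contains $m$ given variables is their
product. So Lemmas~\ref{key}(2) and~\ref{cable} give
$$b_{m,m}=\langle h_1\cdots h_m\rangle Z_m
=\langle h_1\cdots h_m\rangle\,\zeta(h_1+\dots+h_m)
=m!\,\langle h^m\rangle\,\zeta(h).$$
Consequently
$$\langle h^m\rangle Z_d(h/d,\dots,h/d)
=\frac1{d^m}\sum_{k=0}^m b_{k,m}\binom dk
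\ \longrightarrow\ \frac{b_{m,m}}{m!}=\langle h^m\rangle\,\zeta(h).$$
By Lemma~\ref{diag}, $J'_d(e^{h/d})$ tends to $e^{h\rot(T)}\zeta(h)$. This is
the first formula.

For the second, turn $T$ over about a vertical axis. This preserves the knot
and the signs of the crossings, exchanges the upper and lower strands, and
changes the sign of $\rot(T)$. Apply the first formula to the new diagram.
\end{proof}

\subsection{Convergence for small $h$}
The limit may also be read as a limit of functions of a complex variable. Put
$L=n+1+\sum_e|r(e)|$, with the sum taken over the edges of $T$, and
$C=2Le^{2L}$.

\begin{pro}\label{analytic}
On the disc $|h|<1/C$, the sums in Theorem~\ref{main} converge absolutely, and
the limit formulas hold uniformly on compact subsets.
\end{pro}

\begin{proof}
By turning $T$ over, it suffices to treat the first formula. Let $|h|<1/C$ and
set every $h_j$ equal to $h/d$. Then $|t_j^{\pm1}|\leq e^{2/d}$ and
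$|1-t_j^{\pm1}|\leq 2e^2|h|/d$. A state with $m$ jumps consists of $m$ runs,
each following one lane from a jump to the next. A run passes under at most
$nd$ crossings, so
$$|w(s)|\leq(2e^{2L}|h|/d)^m.$$
There are at most $(nd)^m$ such states. Indeed, the jumps of a state can be
numbered in $m!$ ways, and a numbered state is determined by the crossing of
$T$ and the landing lane of each jump, together with the permutation that
sends each jump to the next one on its cycle. Hence, for all $d$,
$$|Z_d(h/d,\dots,h/d)|\leq\sum_{m\geq0}(C|h|)^m.$$

Likewise, $T$ has at most $n^m$ cycles with $m$ jumps, and each satisfies
$|W(c)|\leq(2e^{2L}|h|)^m<1$. So the product and the sum defining $\zeta$
converge absolutely and locally uniformly on the disc. We conclude as in
\cite{GLe}: by Cauchy's estimates, a locally bounded sequence of holomorphic
functions on a disc converges locally uniformly if its Taylor coefficients at
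the center converge.
\end{proof}

\section{Alexander polynomial and Melvin-Morton conjecture}

\subsection{The zeta function as a determinant}
The undercrossings cut $T$ into arcs $x_0,\dots,x_n$, numbered along the
orientation. Suppose that $x_j$, $j<n$, ends beneath $x_i$ at a crossing of
sign $\epsilon$. In one step, a ball on $x_j$ moves to $x_{j+1}$ with weight
$t^\epsilon$ or to $x_i$ with weight $1-t^\epsilon$. Let $\B$ be the matrix
whose $(j,k)$-entry, for $0\leq j,k<n$, is the total weight of the steps from
$x_j$ to $x_k$.

The following is a case of the classical determinant formula for zeta
functions \cite{BL,FZ}.

\begin{pro}\label{det}
We have $\zeta=1/\det(I-\B)$.
\end{pro}

\begin{proof}
No cycle enters $x_n$, so $\tr\B^m$ is the total weight of the closed paths of
$m$ steps with a chosen first step. Counting steps instead of jumps in
\eqref{log}, we get
$$\log\zeta=\sum_{m\geq1}\frac{\tr\B^m}{m}=-\log\det(I-\B).$$
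The series converges formally because $\B$ is nilpotent modulo $h$.
\end{proof}

The knot group has the Wirtinger presentation with generators $x_0,\dots,x_n$
and the $n$ relations $x_j=x_i^\epsilon x_{j+1}x_i^{-\epsilon}$. The
abelianized free derivatives of the right side of such a relation are the
weights of the steps out of $x_j$. So $I-\B$ is the Alexander matrix of this
presentation with its last column deleted, and \cite{CF}
\begin{equation}\label{fox}
\det(I-\B)=\pm t^{k}\Delta_K(t)\qquad\text{for some }k\in\mathbb Z.
\end{equation}
Here $\Delta_K$ is the Alexander polynomial, normalized by $\Delta_K(1)=1$ and
$\Delta_K(t)=\Delta_K(t^{-1})$.

In \cite{LW} the arc $x_0$ is discarded as well. With the kink added there at
the bottom of $T$, this arc passes over no crossing. No step then leads to
$x_0$, and discarding it changes neither the cycles nor the determinant.

\subsection{The Melvin-Morton function}
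By the first assertion of Theorem~\ref{main}, we may write
$$J'_d(e^h)=\sum_{0\leq j\leq m}a_{jm}\,d^{\,j}h^m.$$
The absence of terms with $j>m$ is one half of the conjecture in \cite{MM}.
The other half identifies the diagonal series $M(K)(h)=\sum_m a_{mm}h^m$.

\begin{thm}
Let $K$ be the closure of a 0-framed 1-string link $T$, and $t=e^{-2h}$. Then
$$M(K)(h)=\frac{t^{-\rot(T)/2}}{\det(I-\B)}=\frac1{\Delta_K(t)}.$$
\end{thm}

\begin{proof}
The series $M(K)(h)$ is the coefficientwise limit of $J'_d(e^{h/d})$. So the
first equality follows from Theorem~\ref{main} and Proposition~\ref{det}.

By \eqref{fox} and $\zeta(0)=1$, we then have $M(K)(h)=t^{\nu}/\Delta_K(t)$
for some $\nu\in\frac12\mathbb Z$. Since $\Delta_K(e^{-2h})$ is even in $h$,
this gives $a_{11}=-2\nu$. Now consider the coefficient $a_{01}+a_{11}d$ of
$h$ in $J'_d(e^h)$. It vanishes for $d=0$ because $J'_0=1$. It vanishes for
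$d=1$ because the Jones polynomial of a knot has derivative zero at 1
\cite[\S12]{J}. Hence $\nu=0$.
\end{proof}

\noindent{\bf Remark:} In \cite{BG}, the weight systems of the Melvin-Morton
function and of the Alexander polynomial appear as a permanent and a
determinant, which are then shown to be inverse to each other.
Lemma~\ref{key}(2) can be seen as a counterpart of this on the knot diagram
itself. Modulo the squares, every cycle on $T^d$ satisfies $W(c)^2=0$, and the
lemma says that $Z_d$ becomes $\prod_c(1+W(c))$. The Alexander polynomial
comes from $\prod_c(1-W(c))$, and the two products are inverse to each other
factor by factor.

\begin{thebibliography}{99}

\bibitem{BG} D. Bar-Natan and S. Garoufalidis, {\it On the
Melvin-Morton-Rozansky conjecture}, Invent. Math. {\bf 125} (1996), 103--133.

\bibitem{BL} R. Bowen and O. Lanford, {\it Zeta functions of restrictions of
the shift transformation}, Proc. Sympos. Pure Math. {\bf 14} (1970), 43--49.

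\bibitem{C} S. Chmutov, {\it A proof of the Melvin-Morton conjecture and
Feynman diagrams}, J. Knot Theory Ramifications {\bf 7} (1998), 23--40.

\bibitem{CF} R. H. Crowell and R. H. Fox, {\it Introduction to Knot Theory},
Ginn, Boston, 1963.

\bibitem{FM} P. Feinsilver and J. McSorley, {\it Zeons, permanents, the
Johnson scheme, and generalized derangements}, {\tt arXiv:1710.00788}.

\bibitem{FZ} D. Foata and D. Zeilberger, {\it A combinatorial proof of Bass's
evaluations of the Ihara-Selberg zeta function for graphs}, Trans. Amer. Math.
Soc. {\bf 351} (1999), 2257--2274.

\bibitem{GLe} S. Garoufalidis and T. T. Q. L\^e, {\it An analytic version of
the Melvin-Morton-Rozansky conjecture}, {\tt arXiv:math/0503641}.

\bibitem{GLo} S. Garoufalidis and M. Loebl, {\it A non-commutative formula for
the colored Jones function}, Math. Ann. {\bf 336} (2006), 867--900.

\bibitem{HL} V. Huynh and T. T. Q. L\^e, {\it On the colored Jones polynomial
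and the Kashaev invariant}, {\tt arXiv:math/0503296}.

\bibitem{J} V. F. R. Jones, {\it Hecke algebra representations of braid groups
and link polynomials}, Ann. of Math. {\bf 126} (1987), 335--388.

\bibitem{KM} R. Kirby and P. Melvin, {\it The 3-manifold invariants of Witten
and Reshetikhin-Turaev for $\mathfrak{sl}(2,\mathbb C)$}, Invent. Math.
{\bf 105} (1991), 473--545.

\bibitem{LTW} X.-S. Lin, F. Tian and Z. Wang, {\it Burau representation and
random walk on string links}, Pacific J. Math. {\bf 182} (1998), 289--302.

\bibitem{LW} X.-S. Lin and Z. Wang, {\it Random walk on knot diagrams, colored
Jones polynomial and Ihara-Selberg zeta function}, AMS/IP Stud. Adv. Math.
{\bf 24} (2001), 107--121, {\tt arXiv:math/9812039}.

\bibitem{MM} P. Melvin and H. Morton, {\it The coloured Jones function},
Comm. Math. Phys. {\bf 169} (1995), 501--520.

\bibitem{N} A. Nagasaka, {\it A semiclassical limit of large-colour state sums
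for semisimple Lie algebras}, {\tt arXiv:2610.10269}.

\bibitem{RT} N. Yu. Reshetikhin and V. G. Turaev, {\it Ribbon graphs and their
invariants derived from quantum groups}, Comm. Math. Phys. {\bf 127} (1990),
1--26.

\bibitem{R1} L. Rozansky, {\it A contribution of the trivial connection to the
Jones polynomial and Witten's invariant of 3d manifolds, I}, Comm. Math. Phys.
{\bf 175} (1996), 275--296.

\bibitem{R2} L. Rozansky, {\it The universal $R$-matrix, Burau representation,
and the Melvin-Morton expansion of the colored Jones polynomial}, Adv. Math.
{\bf 134} (1998), 1--31.

\bibitem{S} R. P. Stanley, {\it Enumerative Combinatorics}, vol. 2, Cambridge
University Press, 1999.

\bibitem{T} V. G. Turaev, {\it The Yang-Baxter equation and invariants of
links}, Invent. Math. {\bf 92} (1988), 527--553.

\bibitem{V} A. Vaintrob, {\it Melvin-Morton conjecture and primitive Feynman
diagrams}, Internat. J. Math. {\bf 8} (1997), 537--553.

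\end{thebibliography}
\end{document}
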